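\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}

\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\smallqed}{{\tiny ($\Box$)}\medskip}
\newcommand{\ex}{{\rm ex}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Uniform Linear Hypergraphs with Large Transversal Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transversal of a hypergraph $H$ is a set of vertices meeting all edges, and $\tau(H)$ denotes the least size of a transversal. A hypergraph is linear if no two edges share more than one vertex. Henning and Yeo proved that $\tau(H)\le (n+m)/(k+1)$ for every $k$-uniform linear hypergraph with $n$ vertices and $m$ edges when $k=4$. They asked for the least uniformity, $k_{\min}$, at which this inequality fails. They showed that $k_{\min}\le 166$, and their later work gives $k_{\min}\le 60$. We prove that the inequality fails for every $k\ge 30$, and so $5\le k_{\min}\le 30$. The examples of smallest uniformity are made by randomly joining the lines of many copies of the projective plane of order~$9$. The inequality is known to hold for all $k$ when the maximum degree is at most two. Using a rank argument over the field with three elements, we show that with maximum degree four it fails for $k=357$ and for all sufficiently large~$k$.
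\end{abstract}

\section{Introduction}

The subject of this paper is the transversal number of uniform linear hypergraphs. A \emph{hypergraph} $H$ consists of a finite set $V(H)$ of \emph{vertices} and a finite multiset $E(H)$ of nonempty subsets of $V(H)$, called \emph{edges}. We write $n(H)=|V(H)|$ for its \emph{order} and $m(H)=|E(H)|$ for its \emph{size}, or just $n$ and $m$ if no confusion can arise. We call $H$ \emph{$k$-uniform} if all edges have exactly $k$ vertices, and \emph{linear} if any two edges have at most one vertex in common. The \emph{degree} of a vertex is the number of edges containing it, and $\Delta(H)$ is the largest degree in $H$.

A \emph{transversal} of $H$ is a set of vertices that meets every edge. The smallest size of a transversal is the \emph{transversal number} $\tau(H)$. Deleting one edge lowers $\tau(H)$ by at most one, and replacing an edge by a nonempty subset of itself cannot lower it. The \emph{Tuza constant} $q_k$ is the supremum of $\tau(H)/(n+m)$ over all $k$-uniform linear hypergraphs $H$. A single edge shows that $q_k\ge 1/(k+1)$.

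We denote by $PG(r,q)$ the projective space of dimension $r$ over the field $\mathbb{F}_q$. Each of its lines has $q+1$ points, and any two points lie on exactly one line. In the plane $PG(2,q)$ there are $q^2+q+1$ points and equally many lines, each point is on $q+1$ lines, and any two lines meet.

\section{Motivation}

For small $k$ the single edge is extremal. The cases $k\le 3$ of the next theorem are due to Tuza~\cite{Tu90} and to Chv\'atal and McDiarmid~\cite{ChMc}. The much harder case $k=4$ is due to Henning and Yeo~\cite{HeYe18,HeYe21a}.

\begin{thm}{\rm (\cite{ChMc,HeYe18,HeYe21a,Tu90})}\label{t:small}
If $k\in\{2,3,4\}$, then $q_k=1/(k+1)$.
\end{thm}

Dorfling and Henning obtained the same bound for every $k$ under a degree restriction.

\begin{thm}{\rm (\cite{DoHe14})}\label{t:deg2}
If $k\ge 2$ and $H$ is a $k$-uniform linear hypergraph with $\Delta(H)\le 2$, then $\tau(H)\le (n+m)/(k+1)$.
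\end{thm}

Henning and Yeo had conjectured that neither restriction is needed.

\begin{conj}{\rm (see \cite{HeYe18})}\label{c:HY}
For all $k\ge 2$, every $k$-uniform linear hypergraph $H$ satisfies
\[
\tau(H)\le \frac{n+m}{k+1}.
\]
\end{conj}

In~\cite{HeYe18} they deduced from the theorem of Jamison~\cite{Ja77} and Brouwer and Schrijver~\cite{BrSc78} that affine planes give many cases of equality. They also refuted the conjecture for large $k$, by showing that $q_k$ has order $\ln(k)/k$. This is the order that Alon~\cite{Al90} found for hypergraphs that need not be linear; see also the monograph~\cite{HeYe20}. The question that remains is where the conjecture starts to fail.

\begin{prob}{\rm (\cite{HeYe18})}\label{p:kmin}
Find the least $k$, denoted $k_{\min}$, for which $q_k>1/(k+1)$.
\end{prob}

By randomly shrinking the lines of a projective plane, they obtained the upper bound in the following result.

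\begin{thm}{\rm (\cite{HeYe18})}\label{t:166}
$5\le k_{\min}\le 166$.
\end{thm}

Later they proved a general lower bound on $q_k$.

\begin{thm}{\rm (\cite{HeYe21b})}\label{t:60}
For $k\ge 2$ and $0<a<1$,
\[
q_k\ge \frac{a(1-a)^k}{(1-a)^k+a\ln(e/a)}.
\]
\end{thm}

With the best choice of $a$, this bound first exceeds $1/(k+1)$ at $k=60$, where one may take $a=0.027$. Hence $k_{\min}\le 60$, which is the best upper bound in the literature known to us.

\section{Main Results}

We have two goals. The first is to halve the upper bound on $k_{\min}$, and to show that Conjecture~\ref{c:HY} fails for every uniformity from that point on. The following result is proved in Section~\ref{S:main}.

\begin{thm}\label{t:main}
For every $k\ge 30$, there is a $k$-uniform linear hypergraph $H$ with
\[
\tau(H)>\frac{n+m}{k+1}.
\]
\end{thm}

Together with Theorem~\ref{t:small}, this gives the following.

\begin{thm}\label{t:kmin}
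$5\le k_{\min}\le 30$.
\end{thm}

The examples behind Theorem~\ref{t:main} are random, and their degrees are at least twelve on most vertices. The second goal is to show that the conjecture also fails for an algebraic reason, and that very small degrees suffice for this. In particular, Theorem~\ref{t:deg2} does not extend to maximum degree four. The following result is proved in Section~\ref{S:deg4}.

\begin{thm}\label{t:deg4}
The following hold.
\begin{enumerate}
\item[{\rm (a)}] There is a $357$-uniform linear hypergraph $H$ with $\Delta(H)=4$, $n=96936$, $m=1086$ and $\tau(H)\ge 274>(n+m)/358$.
\item[{\rm (b)}] There are absolute constants $A$ and $B$ such that, for every $k\ge 2$, some $k$-uniform linear hypergraph $H$ with $\Delta(H)\le 4$ and $m\le Ak$ satisfies
\[
\tau(H)\ge \frac{n+m}{k+1}+\frac14\log_3 k-B.
\]
\end{enumerate}
\end{thm}

We do not settle Problem~\ref{p:kmin}: the values $5\le k\le 29$ remain open.

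Section~\ref{S:random} sets up a random construction and proves two lemmas about it. In Section~\ref{S:main} we apply it in two ways. For $k\ge 33$ we use random regular hypergraphs. That part follows the configuration model and first moment method of Bollob\'as~\cite{Bo80,Bo81}; transversals of random regular hypergraphs have also been studied, by methods of statistical physics, by M\'ezard and Tarzia~\cite{MeTa07}. The resulting estimate does not reach $k=32$. For $k\in\{30,31,32\}$ we therefore build most edges from lines of copies of $PG(2,9)$. Any two points of one plane then lie in a common edge, which makes it harder for a small set of vertices to meet many edges. Section~\ref{S:deg4} is independent of these sections, and Section~\ref{S:closing} lists what is left open.

\section{A Random Construction}\label{S:random}

Fix $k$ and a linear hypergraph $G$, which we call the \emph{tile}. We refer to the edges of $G$ as \emph{pieces}. Pieces of size one are \emph{stubs}, and a vertex may carry several stubs. All other pieces, if there are any, have a common size $\ell$ and are called \emph{lines}.

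Take $N$ disjoint copies of $G$, and take $m$ \emph{frames}, where $m$ is proportional to $N$. Each frame has a prescribed number $i$ of \emph{line slots} and a prescribed number $j$ of \emph{stub slots}, with $i\ell+j=k$. We require that there are as many line slots in total as there are lines in the $N$ copies, and likewise for stubs. Place the lines in the line slots by a uniformly random bijection, and independently do the same for the stubs. For each frame, the union of the pieces placed in it is an edge. This defines a random hypergraph $H_N$ with $n=N\cdot n(G)$ vertices and $m$ edges.

In what follows, $N$ tends to infinity through the multiples of a suitable integer, while $G$ and $k$ stay fixed. The hypergraph $H_N$ need not be uniform or linear, but this is cheap to repair.

\begin{lem}\label{l:clean}
Suppose that $n+m=(k+1)\beta N$ for a constant $\beta<n(G)$, and let $t=\lceil \beta N+\sqrt N\,\rceil$. If the expected number of transversals of $H_N$ of size $t$ tends to zero, then there is a $k$-uniform linear hypergraph $H$ with $\tau(H)>(n(H)+m(H))/(k+1)$.
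\end{lem}

\proof
Call a frame \emph{bad} if it receives two pieces from one copy of $G$, or if there are two copies of $G$ that each send a piece both to this frame and to one common second frame. For fixed $h$, the probability that $h$ given pieces land in $h$ given slots is $O(N^{-h})$. The first kind of event involves one frame, one copy and two pieces. The second involves two frames, two copies and four pieces. The expected number of bad frames is therefore $O(N^2\cdot N^{-2})+O(N^4\cdot N^{-4})=O(1)$.

By Markov's inequality, for large $N$ there is an outcome with at most $\sqrt N$ bad frames and with no transversal of size $t$. Since $t\le n$, this outcome has $\tau(H_N)>t$. Let $H$ be obtained from it by deleting the edges of the bad frames.

Each edge of $H$ is a union of pieces from different copies, and so has exactly $k$ vertices. Two edges of $H$ meet at most one common copy, and each has only one piece there. Since $G$ is linear, so is $H$. Finally, $\tau(H)>t-\sqrt N\ge \beta N\ge (n(H)+m(H))/(k+1)$.
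\qed

The next lemma will bound the probability that a given set is a transversal. We use the convention $0^0=1$.

\begin{lem}\label{l:deal}
Let $s\ge 2$ be an integer, and let $0<y<1$ and $(1-y)^s<\theta\le 1$. Put
\[
\kappa=\left(\frac{(1-y)^s}{\theta}\right)^{1/(s-1)}
\qquad\mbox{and}\qquad
C=C(s,y,\theta)=\frac{y^s}{(1-\kappa)^{s-1}}.
\]
Suppose that $sM$ objects, exactly $a$ of which are marked, are distributed uniformly at random into $M$ boxes, with $s$ objects in each box. If $X$ is the number of boxes with no marked object, then
\[
\EE\left[(1-\theta)^X\right]\le y^{-a}\,C^M\,(eM)^{s/C}.
\]
\end{lem}

\proof
We have $0<\kappa<1$. By the convexity of $u\mapsto u^s$, every $\omega\in[0,1]$ satisfies
\begin{equation}\label{e:convex}
\bigl(y+(1-y)\omega\bigr)^s
\le (1-\kappa)\left(\frac{y}{1-\kappa}\right)^s+\kappa\left(\frac{(1-y)\omega}{\kappa}\right)^s
= C+\theta\omega^s.
\end{equation}
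Give a box with $b\ge 1$ marked objects the weight $y^b$, and give a box with no marked object the weight $1-\theta$. All weights lie in $[0,1]$, and their product is $y^a(1-\theta)^X$.

Fill the boxes one after another. Suppose that $j$ boxes are still empty, and let $\omega$ be the proportion of unmarked objects among the $sj$ objects that remain. If the next box were filled by sampling with replacement, its expected weight would be $(y+(1-y)\omega)^s-\theta\omega^s$, which is at most $C$ by~(\ref{e:convex}). Such a sample repeats an object with probability at most $\binom s2/(sj)\le s/j$. Conditioned on having no repetition, it is a sample without replacement. Hence, whatever the earlier boxes contain, the expected weight of the next box is at most $C+s/j$. It follows that
\[
y^a\,\EE\left[(1-\theta)^X\right]\le \prod_{j=1}^M\left(C+\frac sj\right)\le C^M\exp\left(\frac sC\,(1+\ln M)\right),
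\]
as required.
\qed

\section{Proof of Theorem~\ref{t:main}}\label{S:main}

In each case we choose a tile and frames, and verify the hypothesis of Lemma~\ref{l:clean}. We write $Y$ for the number of transversals of $H_N$ of size $t$, where $t$ is as in that lemma.

\subsection{The Case $k\ge 33$}\label{S:large}

Let the tile be a single vertex with $d$ stubs, where $d=14$ if $k\le 100$ and $d=\lceil k/2\rceil$ if $k>100$. Let every frame have $k$ stub slots. Then $n=N$ and $m=dN/k$, and so
\[
t=\frac{cN}{k}+o(N),\qquad\mbox{where}\quad c=\frac{k+d}{k+1}.
\]

Let $T$ be a set of $t$ vertices, and mark its $dt$ stubs. Then $T$ is a transversal exactly when every frame receives a marked stub. By Lemma~\ref{l:deal} with $s=k$, $y=1/2$ and $\theta=1$, this has probability at most $2^{dt}C^m e^{o(N)}$, where $C=C(k,1/2,1)$.

\begin{claim}\label{c:C}
$\ln C\le -2\ln 2+0.0151$.
\end{claim}

\proof
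Let $u=1-2^{-1/(k-1)}$, so that $(1-u)^{k-1}=1/2$ and $0<u\le (\ln 2)/(k-1)$. Here $\kappa=(1-u)/2$, and therefore
\[
C=\tfrac12(1+u)^{-(k-1)}=\tfrac14(1-u^2)^{-(k-1)}.
\]
Since $k\ge 33$, we obtain
\[
\ln(4C)\le \frac{(k-1)u^2}{1-u^2}\le \frac{(\ln 2)^2/32}{1-(\ln 2/32)^2}<0.0151. \quad\mbox{\smallqed}
\]

For every $z>0$ we have $\binom Nt\le z^{-t}(1+z)^N\le z^{-t}e^{zN}$. Taking $z=1.4/k$ and using Claim~\ref{c:C}, we get $\ln\EE[Y]\le (g+o(1))N/k$, where
\[
g=c\left(\ln\frac{k}{1.4}+d\ln 2\right)+1.4-d\,(2\ln 2-0.0151).
\]

\begin{claim}\label{c:g}
$g<0$.
\end{claim}

\proof
Suppose first that $k\le 100$, so that $d=14$ and $c=1+13/(k+1)$. For $k=33$,
\[
g<17.783+1.4-19.196<0.
\]
Regard $k$ as a real variable in $[33,100]$. Then
\[
\frac{\partial g}{\partial k}=\frac ck-\frac{13}{(k+1)^2}\left(\ln\frac{k}{1.4}+14\ln 2\right)\le \frac{1.39}{k}-\frac{167}{(k+1)^2}<0,
\]
and so $g<0$ on the whole interval. If $k>100$, then $c<3/2$ and $d\ge k/2$, whence
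\[
g=c\ln\frac{k}{1.4}+1.4-d\bigl((2-c)\ln 2-0.0151\bigr)\le 1.5\ln k+1.4-0.16k<0. \quad\mbox{\smallqed}
\]

By Claim~\ref{c:g}, $\EE[Y]\to 0$. Lemma~\ref{l:clean} now proves Theorem~\ref{t:main} for $k\ge 33$.

\subsection{Point Sets in the Plane of Order Nine}

The plane $PG(2,9)$ has $91$ points and $91$ lines, with ten points on each line and ten lines through each point. For a set $S$ of points, we define the \emph{excess} $\ex(S)$ by the rule that $S$ meets exactly $10|S|-\ex(S)$ lines. Call a line \emph{long} for $S$ if it contains at least three points of $S$. A line with $h\ge 1$ points of $S$ contributes $h-1=\binom h2-\binom{h-1}{2}$ to the excess, and so
\begin{equation}\label{e:ex}
\ex(S)=\binom{|S|}{2}-\sum_{L \mbox{ \scriptsize long}}\binom{|L\cap S|-1}{2}.
\end{equation}

For the rest of Section~\ref{S:main}, let $y=0.28$. We need the following estimate. Its proof uses counts of small configurations, which are classical; see Glynn~\cite{Gl88}.

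\begin{lem}\label{l:plane}
Let $Z=\sum_S 2^{|S|}y^{\ex(S)}$, where the sum is over all sets $S$ of points of $PG(2,9)$. Then $\ln Z<11.689$.
\end{lem}

\proof
Let $W_j=\sum_{|S|=j}y^{\ex(S)}$, so that $Z=\sum_j 2^jW_j$. Clearly $W_0=1$, $W_1=91$ and $W_2=\binom{91}{2}y=1146.6$.

\begin{claim}\label{c:smallW}
$W_3<3283.3$, \ $W_4<2794.3$, \ $W_5<856.4$ and $W_6<116.6$.
\end{claim}

\proof
Table~\ref{T:sets} sorts the sets of $3$ to $6$ points by the numbers of points on their long lines. The excess is given by~(\ref{e:ex}). For each $j$, the last count is found by subtracting the others from $\binom{91}{j}$.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|r|}\hline
$j$ & long lines & excess & number of sets\\ \hline\hline
3 & $3$ & 2 & $91\binom{10}{3}=10\,920$\\
  & none & 3 & $110\,565$\\ \hline
4 & $4$ & 3 & $91\binom{10}{4}=19\,110$\\
  & $3$ & 5 & $10\,920\cdot 81=884\,520$\\
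  & none & 6 & $1\,769\,040$\\ \hline
5 & $5$ & 4 & $91\binom{10}{5}=22\,932$\\
  & $4$ & 7 & $19\,110\cdot 81=1\,547\,910$\\
  & $3,3$ & 8 & $91\binom{10}{2}\binom92^2=5\,307\,120$\\
  & $3$ & 9 & $884\,520\cdot 56/2=24\,766\,560$\\
  & none & 10 & $14\,859\,936$\\ \hline
6 & $6$ & 5 & $91\binom{10}{6}=19\,110$\\
  & $5$ & 9 & $22\,932\cdot 81=1\,857\,492$\\
  & $4,3$ & 11 & $1\,547\,910\cdot 32/2=24\,766\,560$\\
  & $4$ & 12 & $1\,547\,910\cdot 48/2=37\,149\,840$\\
  & $3,3,3,3$ & 11 & $1\,769\,040$\\
  & $3,3,3$ & 12 & $110\,565\,(8^3-8^2)=49\,533\,120$\\
  & $3,3$, sharing a point of $S$ & 13 & $5\,307\,120\cdot 42=222\,899\,040$\\
  & $3,3$, sharing no point of $S$ & 13 & $\binom{91}{2}\binom93^2=28\,894\,320$\\
  & $3$, or none & $\ge 14$ & $299\,675\,376$\\ \hline
\end{tabular}
\end{center}
\vskip -0.4cm
\caption{The sets $S$ of $j$ points in $PG(2,9)$.}\label{T:sets}
\end{table}

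We explain the entries that are not immediate. A $4$-set of type $3$ spans four lines, which cover $10+1+3\cdot 8=35$ points. Adding any of the other $56$ points gives a $5$-set of type $3$, and each such set arises twice.

Now take a $5$-set of type $4$. Of the $80$ further points off its long line, $4\cdot 8=32$ lie on a line spanned by the set and $48$ do not. Adding one of them gives a $6$-set of type $4,3$ or of type $4$, respectively, and each such set arises twice.

Finally, consider a $6$-set with at least two long lines and no four collinear points. Each of its points is on at most two long lines. If two long lines share no point of the set, then there is no third long line. Otherwise there are two, three or four long lines.
\begin{itemize}
\item If there are four, then no three are concurrent and the set consists of their six intersections. By duality, these sets are as numerous as the $4$-sets with no long line.
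\item If there are three, then the set is a triangle with one further point on each side, these three points not being collinear. Each triangle gives $8^3-8^2$ such sets.
\item If there are two, then the set arises in exactly one way from a $5$-set of type $3,3$, by adding a point on none of the six lines that it spans. These lines cover $19+4\cdot 8-2=49$ points, which leaves $42$ choices.
\end{itemize}

Multiplying each count by the appropriate power of $y$, and using $y^{14}$ for the last row, gives the stated bounds.~\smallqed

For a point $v\notin S$, let $d_S(v)$ be the number of lines through $v$ that meet $S$. Then $\ex(S\cup\{v\})=\ex(S)+d_S(v)$.

\begin{claim}\label{c:tail}
If $|S|\ge 6$, then $\sum_{v\notin S}y^{d_S(v)}\le 2$.
\end{claim}

\proof
Enlarging $S$ cannot increase the sum, so we may assume that $|S|=6$. Suppose that a line $L$ contains at least five points of $S$. Then at most five points of $L$ are outside $S$, and every $v\notin S\cup L$ has $d_S(v)\ge 5$. The sum is thus at most $5y+81y^5<2$.

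Suppose that there is no such line. Then $d_S(v)\ge 2$ for all $v\notin S$. If $d_S(v)=2$, then two lines through $v$ split $S$ into parts of sizes $4,2$ or $3,3$, and every other line contains at most two points of $S$. This pair of lines is then the only pair covering $S$, and so $v$ is unique. The sum is thus at most $y^2+84y^3<2$.~\smallqed

By Claim~\ref{c:tail}, $(j+1)W_{j+1}\le 2W_j$ for all $j\ge 6$. Hence $2^{j+1}W_{j+1}$ is at most $\frac47\cdot 2^jW_j$ for $j=6$, and at most $\frac12\cdot 2^jW_j$ for $j\ge 7$. It follows that $\sum_{j\ge 6}2^jW_j\le \frac{15}{7}\cdot 64W_6$. By Claim~\ref{c:smallW},
\[
Z\le 1+182+4\cdot 1146.6+8\cdot 3283.3+16\cdot 2794.3+32\cdot 856.4+\tfrac{15}{7}\cdot 64\cdot 116.6<119\,150,
\]
and $\ln 119\,150<11.689$.
\qed

\subsection{The Case $k\in\{30,31,32\}$}

Let the tile consist of the points and lines of $PG(2,9)$, together with two stubs at each point. Thus $n=91N$, and there are $n$ lines and $2n$ stubs in all. We take $N$ divisible by $3k$ and use two kinds of frames:
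\begin{itemize}
\item $n/3$ frames of the \emph{first kind}, each with three line slots and $k-30$ stub slots;
\item $\mu n$ frames of the \emph{second kind}, each with $k$ stub slots, where $\mu=(36-k)/(3k)$.
\end{itemize}
The number of stub slots is $(k-30)n/3+k\mu n=2n$, as it should be. Since $m=12n/k$, we have
\[
t=xn+o(n),\qquad\mbox{where}\quad x=\frac{k+12}{k(k+1)}.
\]
Let $p=0.02$, let $\theta=(1-p)^{k-30}$, and put
\[
C=C(3,y,\theta)=\frac{y^3}{\bigl(1-\sqrt{(1-y)^3/\theta}\,\bigr)^2}
\qquad\mbox{and}\qquad
D=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}.
\]
For a set $T$ of vertices of $H_N$, let $\ex(T)$ be the sum of the excesses of its intersections with the $N$ planes.

\begin{claim}\label{c:prob}
Uniformly over all sets $T$ of $t$ vertices, the probability that $T$ is a transversal of $H_N$ is at most
\[
y^{\ex(T)-10t}\;C^{\,n/3}\;\bigl(1-(1-p)^k\bigr)^{\mu n}\;e^{2nD+o(n)}.
\]
\end{claim}

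\proof
Mark the $10t-\ex(T)$ lines that meet $T$. Mark also the stub slots that receive a stub of a vertex of $T$. These form a uniformly random set of $2t$ of the $2n$ stub slots, independent of the placement of the lines. The set $T$ is a transversal if and only if the event $\cal A$ occurs that every frame has a marked line or a marked stub slot.

Consider a second model, in which the lines are placed as before but each stub slot is marked independently with probability $p$. The original model is the second one conditioned on exactly $2t$ stub slots being marked. By Stirling's formula, this condition has probability
\[
\binom{2n}{2t}p^{2t}(1-p)^{2n-2t}=e^{-2nD+o(n)}.
\]
Hence the probability of $\cal A$ in the original model is at most $e^{2nD+o(n)}$ times its probability in the second.

Let $X$ be the number of frames of the first kind that receive no marked line. In the second model each of these has a marked stub slot with probability $1-\theta$. Each frame of the second kind has one with probability $1-(1-p)^k$. Given the placement of the lines, these events are independent. The probability of $\cal A$ in the second model is therefore
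\[
\EE\left[(1-\theta)^X\right]\bigl(1-(1-p)^k\bigr)^{\mu n}.
\]
The claim now follows from Lemma~\ref{l:deal} with $s=3$, $M=n/3$ and $a=10t-\ex(T)$.~\smallqed

Since the excess is additive over the $N$ planes,
\[
\sum_{|T|=t}y^{\ex(T)}\le 2^{-t}\sum_T 2^{|T|}y^{\ex(T)}=2^{-t}Z^N.
\]
Summing the bound of Claim~\ref{c:prob} over all $T$ thus gives $\ln\EE[Y]\le(\Phi+o(1))N$, where
\[
\Phi=\ln Z+91x\ln\frac{1}{2y^{10}}+\frac{91}{3}\ln C+182D+91\mu\ln\bigl(1-(1-p)^k\bigr).
\]
Table~\ref{T:Phi} gives upper bounds for the five terms. The first comes from Lemma~\ref{l:plane}, and the others are direct evaluations, rounded upwards.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||r|r|r|}\hline
$k$ & $30$ & $31$ & $32$\\ \hline
$x$ & $7/155$ & $43/992$ & $1/24$\\
$\mu$ & $1/15$ & $5/93$ & $1/24$\\ \hline\hline
$\ln Z$ & $11.689$ & $11.689$ & $11.689$\\
$91x\ln(1/(2y^{10}))$ & $49.467$ & $47.479$ & $45.639$\\
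$\frac{91}{3}\ln C$ & $-58.569$ & $-57.594$ & $-56.593$\\
$182D$ & $2.175$ & $1.905$ & $1.667$\\
$91\mu\ln(1-(1-p)^k)$ & $-4.783$ & $-3.741$ & $-2.813$\\ \hline\hline
$\Phi$ & $-0.021$ & $-0.262$ & $-0.411$\\ \hline
\end{tabular}
\end{center}
\vskip -0.4cm
\caption{Upper bounds for $\Phi$ and its terms.}\label{T:Phi}
\end{table}

In all three cases $\Phi<0$, and so $\EE[Y]\to 0$. By Lemma~\ref{l:clean}, the proof of Theorem~\ref{t:main} is complete.
\qed

\section{Proof of Theorem~\ref{t:deg4}}\label{S:deg4}

Let $r\ge 2$ and $\rho=(3^r-1)/2$. The space $PG(r,3)$ has $3\rho+1$ points, each lying on $\rho$ lines, and every line has four points. Let $F$ be the set of the $r+1$ points given by the standard basis of $\mathbb{F}_3^{r+1}$. Let $P$ be the set of the remaining $3\rho-r$ points, and let $\cL$ be the set of lines disjoint from $F$.

A point of $P$ with exactly two nonzero coordinates lies on $r$ lines that meet $F$, and hence on $\rho-r$ lines of $\cL$. There are $r(r+1)$ such points. Every other point of $P$ lies on $\rho-r-1$ lines of $\cL$.

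The next lemma is the key to the proof. Summing a group-valued weight over blocks is a familiar way of ruling out parallel classes; see, for example, Bryant and Horsley~\cite{BrHo13}. That quadratic forms sum to zero on ternary lines is standard in the theory of geometric codes~\cite{AsKe92}. We use matrix weights, and read off a bound from their rank.

\begin{lem}\label{l:rank}
If $t$ lines of $\cL$ cover $P$, then $4t\ge |P|+r+1$.
\end{lem}

\proof
For a point $v$ spanned by the column vector ${\bf v}$, let $Q(v)={\bf v}{\bf v}^{\sf T}$. This is a matrix of rank one over $\mathbb{F}_3$, and it is unchanged if ${\bf v}$ is replaced by $-{\bf v}$. The points of a line are spanned by vectors ${\bf a}$, ${\bf b}$, ${\bf a}+{\bf b}$ and ${\bf a}-{\bf b}$. The sum of $Q$ over the line is therefore $3{\bf a}{\bf a}^{\sf T}+3{\bf b}{\bf b}^{\sf T}=0$.

Adding these relations for the $\rho$ lines through one point, and noting that $\rho\equiv 1\pmod 3$, we see that the sum of $Q$ over all points is zero. The sum of $Q$ over $F$ is the identity matrix $I$, and so $\sum_{v\in P}Q(v)=-I$.

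Suppose that the point $v\in P$ lies on $1+\epsilon_v$ of the $t$ lines, where $\epsilon_v\ge 0$. These lines lie inside $P$, and so $\sum_{v\in P}(1+\epsilon_v)Q(v)=0$. Hence
\[
\sum_{v\in P}\epsilon_vQ(v)=I.
\]
As $I$ has rank $r+1$, at least $r+1$ of the numbers $\epsilon_v$ are nonzero. Consequently, $4t=|P|+\sum_v\epsilon_v\ge |P|+r+1$.
\qed

For part~(b) we use the following rounding theorem of Beck and Fiala.

\begin{thm}{\rm (\cite{BeFi81})}\label{t:BF}
Let $\cal S$ be a family of subsets of a finite set $U$ such that each element of $U$ is in at most $h$ members of $\cal S$, and let $0\le\alpha\le 1$. Then there is a set $U'\subseteq U$ such that $\bigl|\,|U'\cap S|-\alpha|S|\,\bigr|\le h$ for all $S\in\cal S$.
\end{thm}

\noindent\textbf{Proof of Theorem~\ref{t:deg4}.}
Suppose that $\cL'\subseteq\cL$ and that every point of $P$ lies on at least $k$ lines of $\cL'$. Define a hypergraph $H$ with vertex set $\cL'$ by taking, for each $v\in P$, one edge consisting of $k$ of the lines of $\cL'$ through $v$. Then $H$ is $k$-uniform and $\Delta(H)\le 4$. It is linear because two points lie on only one line. A transversal of $H$ is a set of lines covering $P$, and so by Lemma~\ref{l:rank},
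\begin{equation}\label{e:tau}
\tau(H)\ge \frac{m+r+1}{4},\qquad\mbox{where}\quad m=|P|=3\rho-r.
\end{equation}

(a) Take $r=6$ and $\cL'=\cL$. Then $\rho=364$ and $m=1086$, and we may take $k=357$. Counting incidences gives $4n=357\cdot 1086+42$, and so $n=96936$. The average degree of $H$ exceeds three, and hence $\Delta(H)=4$. By~(\ref{e:tau}), $\tau(H)\ge\lceil 1093/4\rceil=274$. On the other hand,
\[
n+m=98022<98092=358\cdot 274.
\]

(b) Given $k$, let $r$ be least such that $\rho-r-1\ge k+4$. Then $r\ge\log_3k$ and $m=O(k)$. Apply Theorem~\ref{t:BF} with $U=\cL$, $h=4$ and $\alpha=(k+4)/(\rho-r-1)$, where $\cal S$ contains, for each $v\in P$, the set of lines of $\cL$ through $v$. Each $S\in\cal S$ satisfies $k+4\le\alpha|S|\le k+5$. We obtain a set $\cL'$ such that every point of $P$ is on at least $k$ and at most $k+9$ of its lines. The resulting hypergraph has $4n\le (k+9)m$, and so
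\[
\frac{n+m}{k+1}\le\frac{(k+13)m}{4(k+1)}=\frac m4+\frac{3m}{k+1}=\frac m4+O(1).
\]
Comparing this with~(\ref{e:tau}) completes the proof.
\qed

\section{Closing Problems}\label{S:closing}

By Theorems~\ref{t:small} and~\ref{t:main}, Conjecture~\ref{c:HY} is true for $k\le 4$ and false for $k\ge 30$. The $25$ values in between are undecided. They include $k=5$, for which Henning and Yeo~\cite{HeYe18} expect the bound to hold. It is also not clear that the bound fails for every $k$ beyond $k_{\min}$.

\begin{prob}
For which $k$ with $5\le k\le 29$ is $q_k=1/(k+1)$?
\end{prob}

If we restrict the maximum degree instead of the uniformity, then Theorems~\ref{t:deg2} and~\ref{t:deg4} leave exactly one case.

\begin{prob}
Does $\tau(H)\le (n+m)/(k+1)$ hold for all $k\ge 2$ and all $k$-uniform linear hypergraphs $H$ with $\Delta(H)\le 3$?
\end{prob}

\end{document}
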